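# The transition region for the symmetric sextic Freud weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading asymptotics of the recurrence coefficients $\beta_n$ for the weight $\exp(-x^6+\tau x^4+tx^2)$ when $(n,\tau,t)$ tends to infinity in any manner, with no critical parameter values excluded. Put $\kappa=-t/\tau^2$. The "transition region" studied numerically by Clarkson, Jordaan and Loureiro occurs exactly when $\tau>0$ and $-\frac23<\kappa<\frac25$. To leading order it is $s_-(\kappa)\tau^3<n<s_+(\kappa)\tau^3$, with $s_\pm$ explicit. The coefficients are given by an elliptic function inside the region and by solitons or kinks at its lower edge. For $\kappa\ne\frac14$ we locate the start of the transition to within a bounded number of indices. We also account for the reported quasi-periods and for the three-fold structure near $\kappa=\frac14$.

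## 1 Introduction

This paper concerns the coefficients in the recurrence $P_{n+1}=xP_n-\beta_nP_{n-1}$ for the monic polynomials orthogonal with respect to
$$\omega(x;\tau,t)=\exp\{-U(x)\},\qquad U(x)=x^6-\tau x^4-tx^2,\qquad x\in\mathbb R. \tag{1.1}$$
They satisfy the second member of the discrete Painlevé I hierarchy,
$$\begin{aligned}6\beta_n(\beta_{n-2}\beta_{n-1}&+\beta_{n-1}^2+2\beta_{n-1}\beta_n+\beta_{n-1}\beta_{n+1}+\beta_n^2+2\beta_n\beta_{n+1}+\beta_{n+1}^2+\beta_{n+1}\beta_{n+2})\\&-4\tau\beta_n(\beta_{n-1}+\beta_n+\beta_{n+1})-2t\beta_n=n.\end{aligned}\tag{1.2}$$

Clarkson, Jordaan and Loureiro [12] show that, for fixed $\tau$ and $t$, $\beta_n$ is asymptotic to the root of $60\beta^3-12\tau\beta^2-2t\beta=n$. Their main findings concern large $\tau$ and are numerical. Depending on $\kappa=-t/\tau^2$, the coefficients first follow one, two or three curves, and they may cross an oscillatory transition region before joining the cubic. They leave open the analytical description of this region, including Sénéchal's question [24] of where it starts, and of the change that occurs at $\kappa=\frac14$.

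The weight (1.1) also defines the sextic Hermitian matrix model. Its planar phases were studied by Cicuta *et al.* [7] and Jurkiewicz [17], and the general mechanisms of such phase transitions are analysed in [19, 20]. The oscillations have been interpreted as a dispersive shock [1, 18]. Similar regions appear in recent computations for other potentials [22].

For a fixed potential and $n$ proportional to the large parameter, Deift *et al.* [14] proved theta-function asymptotics; see also [6]. Separate analyses cover scaling windows in which bands merge [4, 10] or an edge is singular [11]. The birth of a band is treated in [2, 8, 15, 21], and a mesoscopic regime in [3]. These results do not give a description over the whole parameter space of (1.1). In particular, they assume a limiting measure of positive mass, whereas at $\kappa=\frac14$ two curves of births meet at zero mass.

Our main result, Theorem 4.1, has no exceptional parameters and no condition on the rate at which a critical point is approached. Together with its corollaries it answers the questions above.

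The paper is organised as follows. In §2 we prove two limit results for varying weights. In §3 we determine the phase diagram. In §4 we obtain the asymptotics of $\beta_n$, and in §5 we apply them to the observations in [12].

## 2 Orthogonal polynomials with varying weights

All objects below belong to sequences whose index is suppressed, and $c,C$ are positive constants independent of that index. For a weight $w$, let $p_d$ be the orthonormal polynomials and $h_d$ the minimum of $\int P^2w$ over monic $P$ of degree $d$. Then $\beta_d=h_d/h_{d-1}$. For a measure $\mu$ we write $g(x)=\int\log(x-y)\,d\mu(y)$.

The first lemma uses the standard discretisation by centroids, cf. [25].

**Lemma 2.1.** *Let $\nu$ have integer mass $K$ and density $|Q|^{1/2}$ on an interval $I$, where $Q$ is a polynomial. There is a monic polynomial $T$ of degree $K$, with zeros in $I$, such that*
$$-C\log\Big(2+\frac{|I|}{|\operatorname{Im}x|}\Big)\le\log|T(x)|-\int\log|x-y|\,d\nu(y)\le C,\qquad x\in\mathbb C,$$
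*where $C$ depends only on $\deg Q$.*

*Proof.* Put $q=1+\frac12\deg Q$. For intervals $I'\subset I''\subset I$, equivalence of norms on polynomials gives
$$\sup_{I'}|Q|^{1/2}\le C\frac{\nu(I')}{|I'|},\qquad c\frac{|I''|}{|I'|}\le\frac{\nu(I'')}{\nu(I')}\le C\Big(\frac{|I''|}{|I'|}\Big)^{q}.\tag{2.1}$$
Cut $I$ into consecutive cells $I_j$ of mass one and let $T$ vanish at their centroids. The distribution functions of $\nu$ and of the zeros differ by at most one, so integration by parts gives the lower bound.

Let $x\in I_i$ and let $I_{ij}$ be the convex hull of $I_i\cup I_j$. By Taylor's theorem and the density bound, the cell $I_j$ contributes at most $C|I_j|^2/(|I_j|+\operatorname{dist}(x,I_j))^2$. For $j\ne i$, the interval $I_{ij}\setminus I_i$ carries at least half the mass of $I_{ij}$. So by (2.1) the contribution is at most $C(|I_j|/|I_{ij}|)^2$.

Consider the $j$ on one side of $i$ with $2^k\le|j-i|<2^{k+1}$. By (2.1), the ratios $|I_j|/|I_{ij}|$ have bounded sum and each is $O(2^{-k/q})$. Summing over $k$ gives the upper bound on $I$, and the maximum principle extends it to $\mathbb C$. ∎

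### 2.1 Bands

Let $E$ be a finite union of disjoint compact intervals, called bands, and let $R$ be the monic polynomial with simple zeros at their endpoints. Let $G(x,y)$ be the Green function of $\overline{\mathbb C}\setminus E$, taken to be zero for $y\in E$. Write $G(x)=G(x,\infty)$, and let $\varpi(x,B)$ be the harmonic measure of a band $B$.

We call a sequence $(\mu,\Phi)$ *admissible for $E$* if the following hold.

- **(A1)** The support $\Sigma$ of $\mu$ consists of boundedly many intervals. On it $\mu$ has density $|Q|^{1/2}$, where $Q$ is a real polynomial of bounded degree and $Q/N^2\to Q_\infty\not\equiv0$ for some $N\to\infty$.
- **(A2)** Eventually $\Sigma$ lies in any given neighbourhood of $E$, and contains any given compact subset of $\operatorname{int}E$ on which $Q_\infty\ne0$.
- **(A3)** The function $\Phi:\mathbb R\to[0,\infty]$ vanishes on $\Sigma$. For each $k$, the integral of $(1+|x|)^ke^{-\Phi}$ outside any neighbourhood of $E$ tends to zero.

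Thus gaps may close and small bands may run into $E$ at any rate. Let $\chi\ge0$ be a fixed bounded function, positive and analytic near $E$. Let $\mathcal H$ be the bounded harmonic function off $E$ with boundary values $\log\chi$.

The limits in the next proposition have the form found by Widom [26] for fixed weights and in [14] for fixed potentials. We obtain them by passing to the limit in the jump relation of [16].

**Proposition 2.2.** *Let $(\mu,\Phi)$ be admissible, $w=\chi|e^{-2g}|e^{-\Phi}$, and $d-\mu(\mathbb R)\to j\in\mathbb R$. Every subsequence has a further subsequence, with a point $\gamma_l$ in each closed gap of $E$ and signs $\varepsilon_l=\pm1$, along which*
$$|p_de^{-g}|^2\to\frac{\prod_l|x-\gamma_l|}{2\pi|R(x)|^{1/2}}\exp\Big\{(2j+1)G(x)-\mathcal H(x)-\sum_l\varepsilon_lG(x,\gamma_l)\Big\}\tag{2.2}$$
*locally uniformly in $\mathbb C\setminus E$, and*
$$h_d\to2\pi(\operatorname{cap}E)^{2j+1}\exp\Big\{\mathcal H(\infty)+\sum_l\varepsilon_lG(\gamma_l)\Big\}.\tag{2.3}$$
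*If $\chi=1$ and $m_B$ is the mass of $\mu$ near the band $B$, then*
$$m_B+(j+\tfrac12)\varpi(\infty,B)-\tfrac12\sum_l\varepsilon_l\varpi(\gamma_l,B)\to\tfrac12\pmod1.\tag{2.4}$$

*Proof.* Put
$$q_d(x)=\int\frac{p_d(y)w(y)}{x-y}\,dy,\qquad f_d=p_de^{-g},\qquad\tilde f_d=q_de^{g}.$$

*Step 1: bounds.* Let $m_i$ be the masses of the components of $\Sigma$, let $\nu_i$ be the normalised restrictions of $\mu$ to them, and put $u_i=\int\log|x-y|\,d\nu_i$. Then $\log\operatorname{dist}(x,\Sigma)\le u_i\le\log(C+|x|)$. Some component, say the first, has length at least $c$ and mass tending to infinity. By (2.1), $u_1=\log(1+|x|)+O(1)$.

Take $d_i=\lfloor m_i\rfloor$ for $i\ne1$ and choose $d_1$ so that $\sum d_i=d+1$. The function $Z=\exp\sum d_i\int\log(x-y)\,d\nu_i$ is single-valued off $\Sigma$. On bounded sets, $c\operatorname{dist}(x,\Sigma)^C\le|e^g/Z|\le C$. Hence $p_d/Z$ vanishes at infinity, and its boundary values on $\Sigma$ are at most $C|p_d|\sqrt w$ in modulus. Cauchy's formula gives
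$$|f_d|\le C\operatorname{dist}(x,\Sigma)^{-C}\quad\text{on bounded sets.}\tag{2.5}$$
By the maximum principle, $f_dx^{\mu(\mathbb R)-d}$ is uniformly bounded near infinity, where its value is $h_d^{-1/2}$.

Next take $d_i=\lceil m_i\rceil$ for $i\neq1$, with $\sum d_i=d$, and apply Lemma 2.1 to each $d_i\nu_i$. The product $T$ of the resulting polynomials satisfies $|Te^{-g}|\le C(1+|x|)^C$, and $|Te^{-g}|\ge c|\operatorname{Im}x|^C$ on bounded sets. Thus $c\le h_d\le\int T^2w\le C$. By orthogonality, $Tq_d$ is the Cauchy transform of $Tp_dw$, so
$$|\tilde f_d|\le C|\operatorname{Im}x|^{-C}\quad\text{on bounded sets.}\tag{2.6}$$

Pass to a subsequence along which $f_d\to f$ and $\tilde f_d\to\tilde f$ off $\mathbb R$, and each $m_B$ converges modulo one. The product $p_dq_d$ is the Cauchy transform of $p_d^2w$. By (A3) and the bounds on $f_d$, the limit $F=f\tilde f$ is the Cauchy transform of a probability measure on $E$.

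*Step 2: continuation.* We use the following fact.

$(*)$ If a function is analytic for $|x-x_0|\le\delta$, with $x_0$ real, and bounded by $|\operatorname{Im}x|^{-k}$, then it is $O(\delta^{-k})$ for $|x-x_0|\le\delta/2$.

To see this, multiply by $((x-x_0)^2-\delta^2)^k$ and use the maximum principle.

By (2.5), $f$ continues analytically across $\mathbb R\setminus E$. So does $\tilde f$. Indeed, continue $g$ from above into a small disc centred on $\mathbb R\setminus E$. The jump of $q_de^g$ has modulus $2\pi\chi|f_d|e^{-\Phi}$, which tends to zero in $L^1$. Subtract the Cauchy integral of this jump and apply $(*)$.

Now take a small disc centred at a point of $\operatorname{int}E$ where $Q_\infty\ne0$. With $m(x)=\mu([x,\infty))$, Plemelj's formula gives
$$\tilde f_{d,+}=e^{2\pi im(x)}\tilde f_{d,-}-2\pi i\chi f_{d,-}.$$
By (A1), $m$ extends analytically, and $|e^{2\pi im}|\le e^{-cN|\operatorname{Im}x|}$ in the lower half-disc. The two sides therefore define one analytic function, to which $(*)$ applies. In the limit, $f$ and $\tilde f$ continue across the axis, and by conjugation symmetry
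$$\tilde f_\pm=\mp2\pi i\chi f_\mp.\tag{2.7}$$
Hence $F_\pm=\mp2\pi i\chi|f|^2$. Since $F$ comes from a probability measure, $f_\pm\in L^2(E)$.

Only finitely many points $e\in E$ remain. By $(*)$, the continuations grow at most like a power of $|x-e|^{-1}$. If $e$ is interior, (2.7) makes the continuation of $f$ single-valued, and square integrability removes the singularity.

If $e$ is an endpoint, then in the adjacent gap $f_+=\zeta^{-1}f_-$ and $\tilde f_+=\zeta\tilde f_-$ for a unimodular constant $\zeta$. With (2.7), two circuits around $e$ take $f$ to $-f$. So $(x-e)^{1/4}f$ is meromorphic in $(x-e)^{1/2}$, and it is analytic because $f\in L^2$. The function $\tilde f$ has the same leading exponent as $f$.

*Step 3: identification.* It follows that $F\sqrt R$ is a monic polynomial whose degree is the number of gaps. Positivity of the density forces it to have one zero $\gamma_l$ in each closed gap. If $\gamma_l\notin E$, exactly one of $f$ and $\tilde f$ vanishes there. Put $\varepsilon_l=1$ if $f$ vanishes, and $\varepsilon_l=-1$ otherwise.

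The function $M=\tilde f/(2\pi f)$ has continuous modulus $\chi$ on $E$, and $|M|\sim(\lim h_d)|x|^{-2j-1}/2\pi$ at infinity. The maximum principle gives
$$\log|M|=\mathcal H-(2j+1)G+\sum\varepsilon_lG(\cdot,\gamma_l).$$
Since $f^2=F/(2\pi M)$, this proves (2.2) and (2.3).

Finally let $\chi=1$, and pass over $B$ from right to left along its upper side. Modulo $2\pi$, $\arg f^2$ changes by $-2\pi\lim m_B$. The change in $\arg F$ is $-\pi$, plus $\pi$ for each $\gamma_l$ at an endpoint of $B$. The change in $\arg M^{-1}$ is
$$\pi(2j+1)\varpi(\infty,B)-\pi\sum_{\gamma_l\notin E}\varepsilon_l\varpi(\gamma_l,B).$$
Comparing these gives (2.4). ∎

### 2.2 Narrow wells

Let $V$ be a convergent sequence of monic polynomials of even degree. Let $\mu$ satisfy (A1) and have uniformly bounded support. Suppose that $\Phi=NV-2\operatorname{Re}g-\ell$ vanishes on $\Sigma$, for some constant $\ell$. We work with $w=|e^{-2g}|e^{-\Phi}=e^{\ell-NV}$.

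Assume that $\Phi/N\to\Phi_\infty\ge0$ locally uniformly. Assume also that the zero set of $\Phi_\infty$ consists of $E$ and finitely many further points $y_i$, the *wells*, at which $\Phi_\infty''(y_i)>0$.

Choose small disjoint closed neighbourhoods $I_0$ of $E$ and $I_i$ of $y_i$. Split $\mu=\mu_0+\sum\mu_i$ and $g=g_0+\sum g_i$ accordingly, and put $m_i=\mu(I_i)$ and $\varphi_i=\min_{I_i}\Phi$. We require the following.

- Each $m_i$ is $o(N)$, and $\varphi_i=0$ whenever $m_i>0$.
- Either $E$ is empty, or $(\mu_0,\Phi)$ is admissible once $\Phi$ is set to $+\infty$ off $I_0$.

Let $W_i=\Phi+2\operatorname{Re}g_i$. Let $\pi_{i,k}$ be the monic orthogonal polynomials for $w_i=e^{-W_i}$ on $I_i$, and $H_{i,k}$ their squared norms. Set $H_{i,k}=\infty$ for $k<0$, and $(e/m)^m=1$ for $m=0$.

**Lemma 2.3.** *Dropping the index $i$, let $k\ge0$ and $k-m=O(1)$. Then*
$$H_k\sim\sqrt{2\pi}\,k!\,(e/m)^me^{-\varphi}\,(N\Phi_\infty''(y))^{m-k-1/2}.\tag{2.8}$$
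*Moreover $\pi_k^2e^{-W}/H_k\to\delta_y$ weakly, and $|\pi_k|\sim|e^{g}||x-y|^{k-m}$ uniformly away from $y$.*

*Proof.* The functions $W/N$ are analytic and converge near $y$, so $W''\ge cN$ on $I$. If $m>0$, then $\mu$ is the equilibrium measure of the convex field $W$. Its support is an interval $[x_0-2\delta,x_0+2\delta]$ shrinking to $y$. Its density is $(2\pi)^{-1}\eta(x)\sqrt{4\delta^2-(x-x_0)^2}$, and outside the support $\Phi'=\eta\sqrt{(x-x_0)^2-4\delta^2}$, where $\eta(x)$ is an average of values of $W''$ [23]. Hence $\delta^2\sim m/(N\Phi_\infty''(y))$.

If $m\to\infty$, the problem in the variable $u=(x-x_0)/\delta$ is admissible for $[-2,2]$, with $m$ in place of $N$. Proposition 2.2 gives $H_k\sim2\pi\delta^{2(k-m)+1}$, which is (2.8) by Stirling's formula. The other two claims follow from Step 1 of its proof, since $u\to\infty$ when $x$ stays away from $y$.

If $m$ is bounded, Laplace's method applied to the moments shows that the rescaled $\pi_k$ tend to Hermite polynomials. This gives the last two claims, and
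$$H_k\sim\sqrt{2\pi}\,k!\,e^{-\min W}(N\Phi''_\infty(y))^{-k-1/2}.$$
If $m=0$, then $\min W=\varphi$. Otherwise $W=m(2\log\delta+\frac12u^2-1+o(1))$ on the support, so $e^{-\min W}\sim(e/\delta^2)^m$. ∎

In particular, for bounded $k-m$ and $\varphi\ge0$,
$$H_k/H_{k-1}\to0\ \ (k\ge0),\qquad H_k\to0\ \ (k\ge m),\qquad H_k\to\infty\ \ (k\le m-1).\tag{2.9}$$

The next result replaces each well by a point mass. The idea of treating the particles in a new well as a separate ensemble is due to Eynard [15].

**Proposition 2.4.** *Choose integers $k_i\ge0$ with $k_i-m_i\to\alpha_i$, and put $K=\sum k_i$.*

(a) *Suppose that $H_{i,k_i}/\Lambda\to\lambda_i<\infty$ and $H_{i,k_i-1}/\Lambda\to\infty$ for some $\Lambda>0$. Define $\chi=\prod|x-y_i|^{2\alpha_i}$, $\chi_i=\prod_{l\ne i}|y_i-y_l|^{2\alpha_l}$ and*
$$\hat w=|e^{-2g_0}|\Big(\chi e^{-\Phi}1_{I_0}\,dx+\sum\lambda_i\chi_i\delta_{y_i}\Big).$$
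*If $E\ne\emptyset$, assume that $\Lambda=1$ and $d-\mu_0(\mathbb R)=O(1)$. If $E=\emptyset$, assume that more than $d$ of the $\lambda_i$ are positive. Then $h_{K+d}(w)\sim\Lambda h_d(\hat w)$.*

(b) *If $E=\emptyset$ and $K\ge1$, then $h_K\le C\max_iH_{i,k_i}$ and $h_{K-1}\ge c\min_iH_{i,k_i-1}$.*

*Proof.* Let $\hat P$ be the monic orthogonal polynomial of degree $d$ for $\hat w$, and $\hat h$ its squared norm. Let $\hat q$ be the Cauchy transform of $\hat P\hat w/\hat h$, so that $\hat q\sim x^{-d-1}$ at infinity.

Step 1 of Proposition 2.2 applies to $\hat w$, because the point masses add only $O(1)$ to $\int T^2\,d\hat w$. Hence $c\le\hat h\le C$, and $|\hat Pe^{-g_0}|\le C(1+|x|)^C$ away from $E$. By $(*)$, $\hat qe^{g_0}$ is uniformly bounded near $I_i$, after multiplication by $x-y_i$ if $\lambda_i>0$. These facts are trivial if $E=\emptyset$.

For the upper bound, use the test polynomial $\hat P\prod\pi_{i,k_i}$ and Lemma 2.3. The set $I_0$ contributes $(1+o(1))\int_{I_0}\hat P^2\,d\hat w$. The set $I_i$ contributes
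$$H_{i,k_i}\big(\chi_i|\hat Pe^{-g_0}|^2(y_i)+o(1)\big).$$
The rest of $\mathbb R$ contributes $O(e^{-cN})$, which is negligible because $\log\Lambda=o(N)$ by (2.8). The total is $(1+o(1))\Lambda\hat h$.

For the lower bound, let $\tilde\pi_{i,k}$ be the Cauchy transform of $\pi_{i,k}w_i/H_{i,k}$, with $\tilde\pi_{i,-1}=1$. Put
$$Z_i=(x-y_i)\tilde\pi_{i,k_i}\ \text{ if }\lambda_i>0,\qquad Z_i=\tilde\pi_{i,k_i-1}\ \text{ if }\lambda_i=0.$$
Since $\pi_{i,k}\tilde\pi_{i,k}\to1/(x-y_i)$, in both cases $|Z_i|\sim|e^{-g_i}||x-y_i|^{-\alpha_i}$ away from $I_i$.

The product $\hat q\prod Z_i$ is the Cauchy transform of a density $\psi$ on $I_0\cup\bigcup I_i$, and it behaves like $x^{-K-d-1}$ at infinity. So $\int P\psi=1$ for every monic $P$ of degree $K+d$. The Cauchy–Schwarz inequality gives $1\le h_{K+d}\int\psi^2/w$.

In this integral, $I_0$ contributes $(1+o(1))\hat h^{-2}\int_{I_0}\hat P^2\,d\hat w$. A well with $\lambda_i>0$ contributes
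$$\frac{|e^{g_0(y_i)}\operatorname{Res}_{y_i}\hat q|^2+o(1)}{\chi_iH_{i,k_i}}=\frac{\lambda_i\chi_i|\hat Pe^{-g_0}|^2(y_i)+o(1)}{\Lambda\hat h^2}.$$
Any other well contributes $O(1/H_{i,k_i-1})=o(1/\Lambda)$. The total is $(1+o(1))/(\Lambda\hat h)$, which proves (a).

For (b), use $\prod\pi_{i,k_i}$ and $\prod\tilde\pi_{i,k_i-1}$ in the same two arguments. ∎

## 3 The equilibrium measure for the sextic potential

Let $V=x^6-\tau x^4-tx^2$ and $s>0$. There is a unique measure $\mu$ of mass $s$ such that, for some $\ell$, the function $\Phi=V-2\operatorname{Re}g-\ell$ is non-negative on $\mathbb R$ and zero on $E=\operatorname{supp}\mu$. The function
$$Q=(V'-2g')^2=V'^2-4\int\frac{V'(x)-V'(y)}{x-y}\,d\mu(y)\tag{3.1}$$
is a polynomial, $E$ is the closure of $\{Q<0\}$, and the density of $\mu$ is $|Q|^{1/2}/2\pi$ [13, 23].

Evaluating (3.1) at the outermost endpoint shows that $E$ is locally uniformly bounded. By uniqueness, $Q$ and $\Phi$ are then continuous in $(s,\tau,t)$. This includes $s=0$, where $\Phi=V-\min V$.

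Each gap contains a zero of $\Phi'$, and $\deg Q=10$. By symmetry, $E$ is therefore one of
$$[-a,a],\qquad[-c,-b]\cup[b,c],\qquad[-c,-b]\cup[-a,a]\cup[b,c].$$
In the third case $Q=36(x^2-x_*^2)^2R$ with $a<x_*<b$, so $\Phi>0$ off $E$.

When $\tau>0$ we scale to $\tau=1$, $t=-\kappa$. For $-\frac23<\kappa<\frac25$ define
$$s_+(\kappa)=\tfrac2{225}(\sigma^3-\sigma^2+2),\qquad\sigma=\sqrt{6-15\kappa}.\tag{3.2}$$
Set $s_-(\frac14)=0$. Elsewhere $s_-$ is given in terms of a parameter $\theta>0$, with $\mathsf S=\sinh\theta$ and $\mathsf C=\cosh\theta$. For $\frac14<\kappa<\frac25$,
$$\begin{gathered}r=\frac{\mathsf S(\mathsf C+2)-\theta(2\mathsf C+1)}{2\mathsf S(2\mathsf C^2+6\mathsf C+7)-6\theta(\mathsf C^2+3\mathsf C+1)},\\ \kappa=4(\mathsf C+2)r-6(2\mathsf C^2+6\mathsf C+7)r^2,\qquad s_-=60r^3-12r^2+2\kappa r.\end{gathered}\tag{3.3}$$
For $-\frac23<\kappa<\frac14$,
$$r=\frac{\mathsf{SC}-\theta}{2\mathsf S(2\mathsf C^2+1)-6\theta\mathsf C},\qquad\kappa=4\mathsf Cr-6(2\mathsf C^2+1)r^2,\qquad s_-=4r^2(6\mathsf Cr-1).\tag{3.4}$$

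**Theorem 3.1.** *In (3.3) and (3.4), $\theta\mapsto\kappa$ is a bijection onto the stated interval. The number of bands is as follows.*

1. *If $\tau=1$ and $-\frac23<\kappa<\frac25$, there are three bands for $s_-<s<s_+$ and one for $s\ge s_+$. For $0<s\le s_-$ there is one band if $\kappa>\frac14$, and there are two if $\kappa<\frac14$.*
2. *If $\tau=1$ and $\kappa\ge\frac25$, or if $\tau\le0$ and $t\le0$, there is always one band.*
3. *If $\tau=1$ and $\kappa\le-\frac23$, or if $\tau\le0<t$, there are two bands for $s<s_0$ and one for $s\ge s_0$. Here $s_0=24r_0^3-4\tau r_0^2$, where $r_0>0$ solves $18r_0^2-4\tau r_0=t$.*

*The function $\Phi$ has zeros off $E$ only when $s=s_->0$, and then $\Phi''>0$ at those zeros. In case (3.3), $a=2\sqrt r$ and the zeros are $\pm y$, with $y=a\cosh\frac\theta2$. In case (3.4), $b=2\sqrt r\sinh\frac\theta2$, $c=2\sqrt r\cosh\frac\theta2$, and the only zero is $y=0$. In both cases $G(y)=\frac\theta2$.*

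*Proof.* We find all parameters with one or two bands. The remaining parameters have three. Write $z=x^2$.

*One band.* Put $a^2=4r$. Expansion at infinity gives the candidate $V'-2g'=2A(z)\sqrt{z-4r}$, where
$$A(z)=3z^2+(6r-2\tau)z+18r^2-4\tau r-t,\qquad s(r)=60r^3-12\tau r^2-2tr.\tag{3.5}$$
Call $r$ *valid* if $A\ge0$ on $[0,4r]$ and $\Phi_r(x)\ge0$ for $x>a$. Differentiation gives $s'(r)=2A(4r)$ and $\partial_r\Phi_r'=-2s'(r)/\sqrt{x^2-4r}$. Hence
$$\Phi_r(x)=2\int_r^{x^2/4}s'(u)\operatorname{arccosh}\frac{x}{2\sqrt u}\,du,\qquad\partial_s\Phi=-2G.\tag{3.6}$$

If $\tau\le0$, then $A$ increases on $z\ge0$, so validity means $A(0)\ge0$. If $\tau=1$, then
$$A(z)=3(z-\tfrac13+r)^2+15(r-\tfrac1{15})^2+\kappa-\tfrac25.$$
All $r$ are valid when $\kappa\ge\frac25$, so let $\kappa<\frac25$. For $\frac1{15}\le r\le\frac13$ the vertex of $A$ lies in $[0,4r]$, and validity means $r\ge(1+\sigma)/15$. For $r\ge\frac13$ it means $A(0)\ge0$. These conditions give $s\ge s_+$ if $\kappa>-\frac23$, and $s\ge s_0$ otherwise. In all these cases $A\ge0$ on $z\ge0$, so $\Phi>0$ off $E$.

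Now let $r<\frac1{15}$. Here $s'$ is decreasing, and $s'(\frac1{15})<0$. If $r$ is valid, then $s'>0$ on $(0,r)$. By (3.6), every smaller $r$ is then valid, with $\Phi>0$ off its band. Also $V=\Phi_0>0$ for $x\ne0$, which means $\kappa>\frac14$.

Conversely, if $\kappa>\frac14$, small $r$ are valid by continuity. At the largest valid $r<\frac1{15}$ we have $A(4r)>0$, since otherwise $\Phi<0$ just beyond $a$. By maximality, $\Phi$ has a zero $y>a$. Then $A(y^2)=0$, and Rolle's theorem gives another zero of $A$ in $(a^2,y^2)$. So $y$ is unique and $\Phi''(y)>0$.

Substituting $z=2r(1+\cosh u)$ gives
$$A=\kappa-4(\cosh u+2)r+6(2\cosh^2u+6\cosh u+7)r^2.$$
The conditions at $y$ become $A|_{u=\theta}=0$ and $\int_0^\theta A\,(\cosh u-1)\,du=0$. Their solution is (3.3). Conversely, any $\theta>0$ gives $r>0$, as a ratio of positive integrals, and both zeros of $A$ then exceed $4r$. So $r<\frac1{15}$, $\kappa<\frac25$, and $r$ is valid with $\Phi(y)=0$. This proves the first bijection.

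*Two bands.* Put $b^2=\xi-2r$ and $c^2=\xi+2r$. The candidate is
$$V'-2g'=2xA_2(z)\sqrt{(z-\xi)^2-4r^2},\qquad A_2(z)=3z+3\xi-2\tau,$$
subject to
$$3\xi^2-2\tau\xi+6r^2=t,\qquad s=4r^2(3\xi-\tau).\tag{3.7}$$
Since $A_2$ is increasing, validity is equivalent to $b^2>0$ together with
$$\Phi(0)=\int_0^{b^2}A_2(z)\sqrt{(b^2-z)(c^2-z)}\,dz\ge0.$$
These conditions imply $A_2(b^2)>0$ and $\Phi>0$ for $0<|x|<b$. The behaviour at infinity gives $\partial_s(V'-2g')=-2x/\sqrt{(z-\xi)^2-4r^2}$, so again $\partial_s\Phi=-2G$.

If $\tau\le0<t$, then $A_2(0)>0$. All $r\in(0,r_0)$ are valid, and they cover $0<s<s_0$.

If $\tau=1$, put $\eta=\xi-\frac13$. Valid candidates lie on the arc
$$3\eta^2+6r^2=\tfrac13-\kappa,\qquad\eta>r>0,$$
along which $s$ increases and $b^2$ decreases with $r$. If $\kappa\le-\frac23$, then $b^2>0$ forces $\eta>\frac13$, that is, $A_2(0)>0$. Validity then lasts until $b=0$, which occurs at $s=s_0$.

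If $\kappa>-\frac23$, then $b^2\ge\frac13-r>0$ on the closed arc. The value $\Phi(0)$ decreases strictly along the arc and is negative at the end $\eta=r$. At $r=0$ it equals $-V(\sqrt\xi)$, which is positive exactly when $\kappa<\frac14$. So the valid candidates form an initial part of the arc, non-empty exactly when $\kappa<\frac14$, and ending where $\Phi(0)=0$. There $A_2(0)<0$, so $\Phi''(0)>0$.

With $\xi=2r\mathsf C$, the condition $\Phi(0)=0$ reads
$$\int_0^\theta(6r\mathsf C-1-3r\cosh u)\sinh^2u\,du=0,$$
which gives (3.4). Conversely, each $\theta>0$ gives $r>0$ and a valid candidate with $\Phi(0)=0$. ∎

## 4 Recurrence relation coefficients for the sextic Freud weight

Let $n\ge1$ and $n+|\tau|+|t|\to\infty$. Every such sequence has a subsequence for which
$$(n/\rho^3,\ \tau/\rho,\ t/\rho^2)\to(s,\tau_\infty,t_\infty)\ne(0,0,0)\tag{4.1}$$
for some $\rho\to\infty$. It therefore suffices to treat (4.1). If $\tau_\infty>0$ we take $\rho=\tau$ and write $\kappa=-t_\infty$.

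Put $N=\rho^3$ and $V(x)=U(\sqrt\rho\,x)/N$. The recurrence coefficients of $e^{-NV}$ are $\beta_n/\rho$. From now on $\mu$ is the equilibrium measure of mass $n$ for $NV$, and $\Phi$ is its effective potential. The set $E$ and the numbers $a,b,c,r,\theta$ refer to the limit point in (4.1).

When $E$ has three bands, define
$$J=\int_a^b\frac{dx}{|R|^{1/2}},\qquad J'=\int_b^c\frac{dx}{|R|^{1/2}},\qquad\Omega=\frac12-\frac1{2J}\int_c^\infty\frac{dx}{R^{1/2}}.$$
Put $\vartheta(u)=\sum_{k\in\mathbb Z}\exp(-\pi k^2J'/J+2\pi iku)$ and
$$\mathcal B(u)=(\operatorname{cap}E)^2\,\frac{\vartheta(u+\frac32\Omega)\,\vartheta(u-\frac32\Omega)}{\vartheta(u+\frac12\Omega)\,\vartheta(u-\frac12\Omega)}.\tag{4.2}$$
This is an even elliptic function with real period one.

For a well of mass $m$, in which $\Phi$ has minimum $\varphi$, define
$$X_k(m,\varphi)=\frac{k!}{\sqrt{2\pi}}\Big(\frac em\Big)^me^{-\varphi}(DN)^{m-k-1/2},\qquad D=\begin{cases}32r^2\mathsf S^3(\mathsf C-1)(6r\mathsf C+9r-1),&\kappa>\frac14,\\ \frac14,&\kappa=\frac14,\\32r^2\mathsf S^3(1-3r\mathsf C),&\kappa<\frac14.\end{cases}\tag{4.3}$$
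Set $X_k=\infty$ for $k<0$.

**Theorem 4.1.** *Assume (4.1) and fix $j\in\mathbb Z$. Exactly one of the following cases occurs.*

**(i)** *$s>0$, and the limit point is not on the curve $s=s_-(\kappa)$. With $m$ the mass of $\mu$ near $[b,c]$,*
$$\frac{\beta_{n+j}}\rho=o(1)+\begin{cases}\frac14a^2,&\text{one band},\\ \frac14\big(c-(-1)^{n+j}b\big)^2,&\text{two bands},\\ \mathcal B(m+j\Omega),&\text{three bands}.\end{cases}$$

**(ii)** *$\tau_\infty=1$ and $s=s_-(\kappa)>0$. Let $m,\varphi$ belong to the well $y$ of Theorem 3.1. Put $k=\lfloor m\rfloor$, $X=X_k(m,\varphi)$ and $\Theta_u=1+Xe^{u\theta}$. Then*
$$\frac{\beta_{n+j}}\tau=o(1)+\begin{cases}r\,\Theta_{j+3/2}\Theta_{j-3/2}/(\Theta_{j+1/2}\Theta_{j-1/2}),&\kappa>\frac14,\\ re^{-\theta}\,\Theta_{j+3/2}/\Theta_{j-1/2},&\kappa<\frac14,\ n+j-k\text{ even},\\ re^{\theta}\,\Theta_{j-3/2}/\Theta_{j+1/2},&\kappa<\frac14,\ n+j-k\text{ odd}.\end{cases}\tag{4.4}$$

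**(iii)** *$\tau_\infty=1$, $\kappa=\frac14$ and $s=0$. Let $m,\varphi$ belong to the well $1/\sqrt2$, and $m_0,\varphi_0$ to the well $0$. Put $k=\lfloor m\rfloor$, $l=n-2k$, $X=X_k(m,\varphi)$ and $Y_i=X_i(m_0,\varphi_0)$. Then*
$$\frac{\beta_n}\tau=\frac12\Big(\frac X{X+Y_{l-1}}-\frac X{X+Y_{l-2}}\Big)+o(1).\tag{4.5}$$

**(iv)** *$s=0$, and the limit point is not that of* (iii). *If the limiting potential attains its minimum at $\pm y$, where $y\ge0$, then $\beta_n/\rho=\frac12(1-(-1)^n)y^2+o(1)$.*

*Proof.* It suffices to prove each statement along a subsequence of an arbitrary subsequence. By §3, $(\mu,\Phi)$ is admissible in case (i), and the hypotheses of §2.2 hold in the other cases.

### 4.1 Case (i): no wells

For one band, the claim follows from (2.3) with $\operatorname{cap}E=a/2$.

For two bands, symmetry gives $\gamma=0$. Parity gives $\varepsilon=1$ for odd degree and $\varepsilon=-1$ for even degree. Now use (2.3) with $(\operatorname{cap}E)^2=\frac14(c^2-b^2)$ and $e^{2G(0)}=(c+b)/(c-b)$.

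For three bands, let $v(x)=(2J)^{-1}\int_b^xR^{-1/2}\,dx$, where $R^{1/2}\sim x^3$. As a function of $z=x^2$, it maps the complement of $[0,a^2]\cup[b^2,c^2]$ conformally onto the strip $0<\operatorname{Re}v<\frac12$, taken modulo $iJ'/J$.

Thus $1-2\operatorname{Re}v$ is the harmonic measure of the two outer bands. It follows that $\Omega=\varpi(\infty,[b,c])$ and $v(\infty)=\frac12-\Omega+iJ'/(2J)$. Moreover
$$2G=\log\Big|\frac{\vartheta(v-\Omega)}{\vartheta(v+\Omega)}\Big|.$$
Indeed, the right-hand side is single-valued and vanishes on both boundary lines. Its only singularity is the logarithmic one at $v(\infty)$.

By symmetry, the points in Proposition 2.2 are $\pm\gamma$, with a common sign $\varepsilon$. For $d=n+j$ and $B=[b,c]$, relation (2.4) becomes
$$m+(j+\tfrac12)\Omega\to-\varepsilon v(\gamma)\pmod1.$$
Since $\vartheta$ is even, (2.3) gives
$$h_{n+j}=2\pi(\operatorname{cap}E)^{2j+1}\frac{\vartheta(m+(j+\frac32)\Omega)}{\vartheta(m+(j-\frac12)\Omega)}+o(1).$$
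The quotient $h_{n+j}/h_{n+j-1}$ is therefore $\mathcal B(m+j\Omega)+o(1)$.

### 4.2 Case (ii): the lower edge

By (2.9), $H_{k-1}\to\infty$ and $H_{k+1}\to0$. Suppose first that $H_k\to\lambda<\infty$ and $k-m\to\alpha$. Apply Proposition 2.4(a) with $k_i=k$ and $d=n+j-K$. Let $p_d$ and $h_d^\circ$ belong to the absolutely continuous part of $\hat w$, and let $\mathcal M$ be the total mass of its atoms. We evaluate $\mathcal Mp_d(y)^2$ by (2.2).

If $\kappa>\frac14$, then $\chi=|x^2-y^2|^{2\alpha}$, $\mathcal M=2\lambda(2y)^{2\alpha}|e^{-2g_0(y)}|$ and $d-\mu_0(\mathbb R)\to j-2\alpha$. With $x=\frac a2(\zeta+\zeta^{-1})$ and $|\zeta|>1$,
$$\mathcal H(x)=4\alpha\log\big|\tfrac a2e^{\theta/2}(1-e^{-\theta}\zeta^{-2})\big|,\qquad\mathcal H(y)=4\alpha\log(a\mathsf Se^{-\theta/2}).$$
In this case put $L=a\mathsf S\sinh\frac\theta2$. From (3.5), $\Phi_\infty''(y)=16r\mathsf S(6r\mathsf C+9r-1)$.

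If $\kappa<\frac14$, then $\chi=|x|^{2\alpha}$, $\mathcal M=\lambda|e^{-2g_0(0)}|$ and $d-\mu_0(\mathbb R)\to j-\alpha$. In this case put
$$L=\lim_{x\to0}|x|e^{G(x,0)}=\frac{2bc}{\sqrt{c^2-b^2}}=2\sqrt r\,\mathsf S.$$
Then $\mathcal H(0)=2\alpha(\log L-\frac\theta2)$ and $\Phi_\infty''(0)=8r\mathsf S(1-3r\mathsf C)$. For odd $d$ we have $p_d(0)=0$ and $h_d(\hat w)=h_d^\circ$. So we need only consider even $d$, for which $\varepsilon=-1$.

In both cases $D=\Phi_\infty''(y)L^2$. By (2.8), $X\to X_*=\lambda L^{-2\alpha-1}/2\pi$. Substitution in (2.2) gives, in both cases,
$$\mathcal Mp_d(y)^2\to2X_*\mathsf Se^{(j+1/2)\theta}=X_*\big(e^{(j+3/2)\theta}-e^{(j-1/2)\theta}\big).\tag{4.6}$$

Minimising over monic polynomials with the parity of $d$ gives Uvarov's formula
$$\frac{h_d(\hat w)}{h_d^\circ}=\frac{1+\mathcal M\sum_{i\ge0}p_{d-2i}(y)^2}{1+\mathcal M\sum_{i\ge1}p_{d-2i}(y)^2}.$$
We may take limits term by term. To see this, use the Christoffel–Darboux identity
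$$\sum_{i\le d}p_i^2=(h^\circ_{d+1}/h^\circ_d)^{1/2}(p_{d+1}'p_d-p_d'p_{d+1}).$$
By (2.2), (2.3) and Cauchy's estimate on a small circle about $y$, the quantity $\limsup\mathcal M\sum_{i\le d}p_i(y)^2$ tends to zero as $j\to-\infty$.

The sums telescope by (4.6), so $h_d(\hat w)/h_d^\circ=\Theta_{j+3/2}/\Theta_{j-1/2}+o(1)$. By (2.3), $h_d^\circ/h_{d-1}^\circ$ tends to $r$ for one band. For two bands it tends to $re^{-\theta}$ when $d$ is even and to $re^\theta$ when $d$ is odd. This proves (4.4).

If instead $H_k\to\infty$, apply the same argument with $k+1$ in place of $k$ and $\lambda=0$. The result agrees with the limit of (4.4) as $X\to\infty$.

### 4.3 Case (iii): three wells

Here $E=\emptyset$, $\Phi_\infty''(0)=\frac12$ and $\Phi_\infty''(\pm1/\sqrt2)=2$. Also $m_0\le l<m_0+2$. Write $H_i^0$ for the norms in the central well and $H_k$ for those in an outer well. By the *filling* $(i,k)$ we mean degree $i$ in the central well and degree $k$ in each outer well.

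For this filling, the ratio of the two outer masses together to the central mass in Proposition 2.4 is the limit of
$$\frac{2H_k\,2^{m_0-i}\,2^{k-m}}{H_i^0\,4^{m-k}}\sim\frac X{Y_i},$$
by (2.8). A probability measure with masses $\frac p2,1-p,\frac p2$ at $-1/\sqrt2,0,1/\sqrt2$ has first two recurrence coefficients $\frac p2$ and $\frac{1-p}2$. Along a subsequence, one of the following holds.

1. $X/Y_{l-1}\to0$. Proposition 2.4(b) with filling $(l,k)$ gives
$$\beta_n/\tau\le C\max(H_l^0,H_k)/\min(H_{l-1}^0,H_{k-1}).$$
This tends to zero by the assumption and (2.9).
2. $X/Y_{l-2}\to\infty$. The same argument with filling $(l-2,k+1)$ gives $\beta_n/\tau\to0$.
3. $X/Y_{l-2}\to0$ and $X/(X+Y_{l-1})\to p>0$. Proposition 2.4(a) applies with filling $(l-1,k)$, $\Lambda=H_k$ and $K=n-1$. It gives $\beta_n/\tau\to\frac p2$.
4. $X/(X+Y_{l-2})\to p\in(0,1)$, so that $X/Y_{l-1}\to\infty$. The filling $(l-2,k)$ has $K=n-2$ and gives $\beta_n/\tau\to\frac{1-p}2$.

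Each of these agrees with (4.5).

### 4.4 Case (iv): one or two wells

If $y>0$, there are two wells, each of mass $n/2$. For $n=2k$, Proposition 2.4(b) gives $\beta_n/\rho\le CH_k/H_{k-1}\to0$. For $n=2k+1$, part (a) with $\Lambda=H_k$ gives $\beta_n/\rho\to y^2$.

If $y=0$ and $t_\infty<0$, part (b) applies to the single well and gives $\beta_n/\rho\to0$. If $y=0$ and $t_\infty=0$, then $\tau_\infty<0$. In that case (1.2) gives $6\beta_n^3\le n+2t\beta_n$, so again $\beta_n/\rho\to0$. ∎

## 5 Structure of the transition region

For $s_-<s<s_+$, the sequence $j\mapsto\mathcal B(m+j\Omega)$ does not have period one or two. Indeed, its Jacobi matrix has the spectral measure $\lim p_n^2w$, whose support has three bands. So this interval is precisely the transition region on the scale $n/\tau^3$.

### 5.1 Where the transition starts

**Corollary 5.1.** *Fix $\kappa\in(-\frac23,\frac25)\setminus\{\frac14\}$, let $t=-\kappa\tau^2$ and $\tau\to\infty$, and put*
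$$n_k=s_-(\kappa)\tau^3+\frac1\theta\Big\{(k+\tfrac12)\log(D\tau^3)+\log\frac{\sqrt{2\pi}}{k!}\Big\},\qquad k=0,1,\dots\tag{5.1}$$
*If $n-n_0\to-\infty$, then $\beta_n/\tau$ is within $o(1)$ of the value on the initial algebraic curves at $s=n/\tau^3$. For $\kappa>\frac14$ this value is the smallest positive root of $s(r)=s$ in (3.5). For $\kappa<\frac14$ it is $\frac14(c-(-1)^nb)^2$, with $b,c$ given by (3.7).*

*If $k$ is fixed and $n=n_k+O(1)$, then (4.4) holds with this $k$ and with $X=e^{\theta(n-n_k)}$.*

*Proof.* If $n/\tau^3$ tends to a limit below $s_-$, use cases (i) and (iv) of Theorem 4.1.

If it tends to $s_-$, take for $\mu$ the one-band or two-band candidate of mass $n$ from §3. Its density is positive and its edges are regular. So §2.2 applies with $m=0$, even when $\varphi<0$.

Since $\partial_s\Phi(y)=-2G(y)=-\theta$ at the limit point,
$$\varphi=-\theta(n-s_-N)+O\big((n-s_-N)^2/N\big).$$
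Hence $X_0\to0$ when $n-n_0\to-\infty$, and $X_k\sim e^{\theta(n-n_k)}$ when $n=n_k+O(1)$. In the latter case $H_{k-1}\to\infty$ by (2.8). The argument of §4.2 now applies. ∎

Thus the first departure of size $\tau$ from the initial curves occurs at $n=n_0+O(1)$. For $\kappa>\frac14$, the departures near $n_0,n_1,\dots$ are solitons, similar to those found for the KdV equation in [9]. For $\kappa<\frac14$, each is a kink that exchanges the even and odd branches.

### 5.2 Quasi-periodicity

**Corollary 5.2.** *The number $\Omega$ is continuous for $s_-<s<s_+$. As $s\downarrow s_-$, it tends to $0$ if $\kappa>\frac14$ and to $\frac12$ if $\kappa<\frac14$. As $s\uparrow s_+$, it tends to*
$$\Omega_+=\frac1{2\pi}\arccos\frac{2-3\sigma}{2+2\sigma}.\tag{5.2}$$
*Each rational $p/q$ strictly between these limits is attained at some $s$, and $\beta_{n+q}-\beta_n=o(\tau)$ as $n/\tau^3\to s$.*

*Proof.* At the lower edge, the outer bands shrink to points if $\kappa>\frac14$, and the central band does so if $\kappa<\frac14$. At the upper edge, $E$ tends to $[-2\sqrt r,2\sqrt r]$ with $r=(1+\sigma)/15$, and the gaps close at $x^2=\frac13-r$. The arcsine law gives $\cos^2\pi\Omega_+=(\frac13-r)/(4r)$, which is (5.2). The last claim follows from Theorem 4.1(i). ∎

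**Remark 5.3.** For $\kappa=0.315$, $0.335$, $0.365$ and $0$, formula (5.2) gives $\Omega_+\approx0.303$, $0.289$, $0.258$ and $0.391$. So $\Omega$ passes through the nearby values $\frac3{10}$, $\frac27$, $\frac14$ and $\frac25$, respectively. These match the ten-, seven-, four- and five-fold structures reported in [12] for the same values of $\kappa$.

### 5.3 The three-fold structure

**Corollary 5.4.** *Let $-t/\tau^2=\frac14+\epsilon/\tau^3$ with $\epsilon$ bounded and $\tau\to\infty$, and let $n/\tau^3\to s\in(0,\frac1{36})$. Then $E=\{x:x^2(x^2-\frac12)^2\le\frac23s\}$, $\Omega=\frac13$, and*
$$\frac{\beta_n}\tau=\mathcal B\Big(\frac n3-\frac\epsilon{4J}\Big)+o(1).\tag{5.3}$$

*Proof.* We use the normalisation of §3. At $\kappa=\frac14$ we have $V=T^2$ with $T=x^3-\frac12x$. The semicircle law of mass $s/3$ for the field $T^2$ is supported on $T^2\le\frac23s$. This is below the critical value $T^2=\frac1{54}$. Its pull-back under the three branches of $T^{-1}$ satisfies the equilibrium conditions. Hence each band has mass $s/3$, and $\Omega=\frac13$.

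Three-band measures are regular by §3. The equations for their endpoints therefore have non-zero Jacobian ([19]; see [5, §4]), and the endpoints are analytic in $(s,\kappa)$. The derivative $\dot\mu=\partial_\kappa\mu$ has total mass zero, and $x^2-2\int\log|x-y|\,d\dot\mu(y)$ is constant on $E$.

Let $\nu$ be the signed measure on $E$ with Cauchy transform $-1/(J\sqrt R)$. It has mass zero and second moment $-1/J$. Also $\int\log|x-y|\,d\nu(y)$ equals $1-2\operatorname{Re}v$ up to a constant. Integrating the previous relation against $\nu$ gives $-1/J=4\dot\mu([b,c])$. So $m=n/3-\epsilon/(4J)+o(1)$, and Theorem 4.1(i) gives (5.3). ∎

**Remark 5.5.** Since $\mathcal B$ is even, $\beta_{3n+1}$ and $\beta_{3n-1}$ follow the same curve when $\epsilon=0$, and they are interchanged by $\epsilon\mapsto-\epsilon$. Between two given values of $s$, the phase $\epsilon/(4J)$ changes by an amount proportional to $\epsilon$. So the number of oscillations grows with both $\tau$ and $|\kappa-\frac14|$. All three effects were observed in [12].

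## 6 Discussion

Theorems 3.1 and 4.1 give $\beta_n(\tau,t)$ throughout the parameter space, up to an error $o(n^{1/3}+|\tau|+|t|^{1/2})$. The transition region starts at the index $n_0$ in (5.1) and ends, to leading order, at $s_+(\kappa)\tau^3$. The change of behaviour at $\kappa=\frac14$ takes place on the scale $|\kappa-\frac14|\asymp\tau^{-3}$ and is described by (4.5) and (5.3).

The compactness argument gives no rate of convergence. At regular points and within particular scaling windows, the Riemann–Hilbert results cited in §1 give sharper errors. A uniform error bound, and the Painlevé corrections near $s=s_+$, are not pursued here.
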